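\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Quantum cohomology of complete quadrics via Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the small $GL_n$-equivariant quantum cohomology ring of the
variety of complete quadrics in $\BP^{n-1}$, for every $n$. It is the ring
of Laurent polynomials in the boundary divisor classes which satisfy $n-1$
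explicit divisibility conditions. The equivariant parameters are the
eigenvalues of a tridiagonal matrix. We deduce a finite list of
determinantal generators, and a formula of Vafa--Intriligator type for the
Poincar\'e pairing.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The variety $X$ of complete quadrics in $\BP^{n-1}$ is the space on which
the enumerative problems of Chasles and Schubert about quadrics are solved.
It is the basic example of a complete symmetric variety of C.~De~Concini and
C.~Procesi~\cite{dp}. Its cohomology ring was described in~\cite{dgmp}
and~\cite{bdp}. Since $X$ is Fano, this ring has a polynomial deformation,
the small quantum cohomology. The problem we solve is to determine this
deformation.

For flag varieties the answer is given by the Toda lattice, according to
A.~Givental and B.~Kim~\cite{gk},~\cite{kim}. Outside the homogeneous and
toric cases, there are results on horospherical varieties of Picard rank
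one~\cite{gpps}, and conjectural Toda type models for smooth Schubert
varieties~\cite{lry}. For complete symmetric varieties the minimal rational
curves are described in~\cite{bkp}. To our knowledge, the quantum cohomology
of $X$ has not been computed for any $n\geq3$.

\subsection{}
Let $x_1,\ldots,x_{n-1}$ be the classes of the boundary divisors of $X$, and
let $q_1,\ldots,q_{n-1}$ be the quantum parameters. Our main result
(Theorem~\ref{main}) identifies $QH^*_{GL_n}(X)$ with a ring of Laurent
polynomials in the $x_k$, with coefficients in $\BC[c_1,q]$. A Laurent
polynomial belongs to this ring if and only if, for all $k$ and all $m>0$,
its coefficient at $x_k^{-m}$ is divisible by the $m$-th power of
$$q_k\left(1+2q_{k-1}\frac{x_{k-2}}{x_{k-1}^2}
+2q_{k+1}\frac{x_{k+2}}{x_{k+1}^2}\right).$$
Here $x_0=x_n=1$ and $q_0=q_n=0$. The universal Chern classes
$c_1,\ldots,c_n$ become, up to sign, the coefficients of the characteristic
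polynomial of an explicit tridiagonal (Jacobi) matrix. The nonequivariant
ring is the quotient by these coefficients.

\subsection{}
The proof has three steps. First we arrange the Seidel elements of $X$ into
a measure on $n$ points. Its Hankel determinants turn out to be the squares
$x_k^2$, up to monomials in $q$, and its orthogonal polynomials produce the
Jacobi matrix. Next we count the solutions of the resulting equations, and
conclude that the quantum cohomology is a domain. Finally we prove that no
two of the $x_k$ vanish on a common divisor of its spectrum. This reduces
the theorem to a computation with one $x_k$ at a time.

Several ideas are borrowed. We use the Seidel elements~\cite{se},~\cite{mt}
in the form given by H.~Iritani~\cite{ir}. Their Weyl group averages are
instances of the nonabelian Seidel map proposed by C.~Teleman~\cite{te} and
constructed in~\cite{gmp},~\cite{ccl}. That map relates the quantum
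cohomology of any smooth projective $G$-variety to the Toda phase space,
though it does not by itself determine the ring. For flag varieties it was
computed in~\cite{ch},~\cite{ccl}. The passage from a measure to a Jacobi
matrix is Stieltjes' method, as applied to the Toda lattice by
J.~Moser~\cite{mo}. The shape of the answer is that of an upper bound in
cluster theory~\cite{bfz},~\cite{lp}, and the use of codimension two follows
the ``starfish'' argument of~\cite{fp}.

\subsection{}
In Section~\ref{gen} we derive two consequences. Theorem~\ref{generators}
gives finitely many explicit generators of the ring. Theorem~\ref{residue}
expresses the integral over $X$ as a sum over the solutions of $n$ algebraic
equations. Thus the quantum cohomology is determined as a Frobenius algebra.
At the end we write out the case of complete conics.

\section{Complete quadrics and Jacobi matrices}

\subsection{}
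\label{setup}
Cohomology has complex coefficients, and divisors have degree $1$. Let $V$
be a vector space with a basis $v_1,\ldots,v_n$, where $n\geq2$. Let
$G=GL(V)$, let $T$ be the diagonal torus, and let $W$ be the symmetric
group. We have $H^*_T(pt)=\BC[a_1,\ldots,a_n]$, where $a_i$ is the weight of
$v_i$, and $H^*_G(pt)=\BC[c_1,\ldots,c_n]$, where $c_k=e_k(a)$ is the
elementary symmetric polynomial.

The variety $X$ is the closure in
$\prod_{k=1}^{n-1}\BP(\Sym^2\Lambda^kV^*)$ of the set of collections of
exterior powers of nondegenerate quadratic forms. We use the following
standard facts~\cite{dp},~\cite{la}. The variety $X$ is smooth, and its
boundary is a union of smooth divisors $D_1,\ldots,D_{n-1}$ with normal
crossings. For $\Sigma\subset\{1,\ldots,n-1\}$ the intersection
$D_\Sigma=\bigcap_{k\in\Sigma}D_k$ is the closure of an orbit $O_\Sigma$,
and these are all the orbits. The variety $D_\Sigma$ is fibered over the
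variety of flags $(U_k)_{k\in\Sigma}$ in $V^*$, $\dim U_k=k$. The fiber is
the product of the varieties of complete quadrics of the successive
quotients, and $O_\Sigma$ is the locus where all these quadrics are
nondegenerate. On $D_\Sigma$ the projections with $k\in\Sigma$ record the
flag, and the other projections record the corresponding projections of the
factors of the fiber.

\subsection{}
For $0\leq k\leq n$ let $\mu_k\in H^*_G(X)$ be the equivariant hyperplane
class of $\BP(\Sym^2\Lambda^kV^*)$; so $\mu_0=0$ and $\mu_n=2c_1$. The
classes $\mu_1,\ldots,\mu_{n-1}$ give a basis of the Picard group. We put
$p_k=(\mu_k-\mu_{k-1})/2$. Then $p_1+\ldots+p_n=c_1$, and
$$x_k:=[D_k]=2\mu_k-\mu_{k-1}-\mu_{k+1}=2(p_k-p_{k+1}).$$
A curve class $d$ is given by the integers $d_k=\mu_k\cdot d$, which are
nonnegative if $d$ is effective. We write $q^d=\prod q_k^{d_k}$ and
$|d|=\sum d_k$. We keep the conventions $x_0=x_n=1$, $q_0=q_n=0$.

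\subsection{}
\label{fixed}
A $T$-invariant nondegenerate quadric is a monomial, so it has one or two
variables. Hence a fixed point $u\in X^T$ is given by a set
$I_u=\{k:u\notin D_k\}$ with no two consecutive elements, and by an element
$w\in W$ taken modulo the transpositions $(k,k+1)$, $k\in I_u$. The flag of
$u$ is formed by the spans $U_k$ of $v^*_{w(1)},\ldots,v^*_{w(k)}$,
$k\notin I_u$. We have
$$p_k|_u=p_{k+1}|_u=\tfrac12(a_{w(k)}+a_{w(k+1)})\quad(k\in I_u),$$
and $p_j|_u=a_{w(j)}$ for the remaining $j$. These values determine $u$.
The linear forms $x_k|_u$, $k\notin I_u$, are linearly independent. We
denote the number of fixed points by $N$; thus $N=3,12,66$ for $n=2,3,4$.

Let $y$ be the fixed point with $I_y=\emptyset$ and $w=1$. The tangent
weights at $y$ are $a_i-a_j$, $i<j$, and $x_k|_y$, $1\leq k<n$. Therefore
$-K_X=\sum_{k=1}^{n-1}(\mu_k+x_k)$, that is,
\begin{equation}
\label{degree}
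\deg q^d=|d|+d_1+d_{n-1}.
\end{equation}

\subsection{}
\label{branches}
Let $R=QH^*_G(X)$ be the small equivariant quantum cohomology. It is a
graded algebra, free of rank $N$ over $B=\BC[c,q]$, and $R/(q)=H^*_G(X)$. In
particular $R$ is Cohen--Macaulay of dimension $2n-1$. We have
$QH^*_T(X)=R\otimes_{\BC[c]}\BC[a]$ and $QH^*(X)=R/(c)$. Products of
elements of $R$ are always quantum products.

Let $\Bbbk=\BC(a)$. By the localization theorem
$H^*_G(X)\otimes_{\BC[c]}\Bbbk=\Bbbk^N$. Lifting the idempotents we obtain
\begin{equation}
\label{split}
R\otimes_B\Bbbk[[q]]=\prod_{u\in X^T}\Bbbk[[q]].
\end{equation}
Let $\rho_u:R\to\Bbbk[[q]]$ be the $u$-th component. Modulo $(q)$ it is the
restriction to $u$. The $\rho_u$ are the only $B$-algebra homomorphisms from
$R$ to $\Frac\Bbbk[[q]]$.

\subsection{}
\label{model}
Now we regard $p_1,\ldots,p_n,q_1,\ldots,q_{n-1}$ as independent variables,
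and consider the ring $A=\BC[p,q][x_1^{-1},\ldots,x_{n-1}^{-1}]$. We put
$s_0=s_n=0$, and for $1\leq k<n$
$$s_k=q_k\frac{x_{k-1}x_{k+1}}{x_k^2},\qquad
F_k=q_k\left(1+2q_{k-1}\frac{x_{k-2}}{x_{k-1}^2}
+2q_{k+1}\frac{x_{k+2}}{x_{k+1}^2}\right).$$
Let $C_k\subset A$ be the subring generated by $\sum p_j$, all the $q_j$,
and the $x_j^{\pm1}$ with $j\neq k$. Then $A=C_k[x_k^{\pm1}]$ and
$F_k\in C_k$. We define
$$A_k=C_k[x_k,F_k/x_k]=
\Big\{\sum_mf_mx_k^m:\ f_m\in C_k,\ F_k^m\text{ divides }f_{-m}
\text{ for }m>0\Big\}.$$
This is the ring of the hypersurface $x_kx'_k=F_k$. Its singular locus lies
in $\{x_k=x'_k=F_k=0\}$, so $A_k$ is normal.

Let $L$ be the tridiagonal $n\times n$ matrix with the entries
$$L_{kk}=b_k:=p_k+s_{k-1}-s_k,\qquad L_{k,k+1}=s_k,\qquad L_{k+1,k}=-s_k.$$
We define $H_k\in A$ by
$\det(\lambda-L)=\lambda^n-H_1\lambda^{n-1}+\ldots+(-1)^nH_n$.

\begin{thm}
\label{main}
There is an isomorphism of $\BC[p,q]$-algebras
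$$QH^*_G(X)\simeq A_1\cap\ldots\cap A_{n-1}$$
which takes $c_k$ to $H_k$. In particular, $QH^*_G(X)$ is a normal domain,
and
$$QH^*(X)\simeq(A_1\cap\ldots\cap A_{n-1})/(H_1,\ldots,H_n).$$
\end{thm}

The proof occupies the rest of this section.

\subsection{}
\label{seidel}
We recall the Seidel elements from~\cite{ir}, Section~3. A cocharacter
$\kappa$ of $T$ defines a bundle
$X_\kappa=(X\times(\BC^2\setminus0))/\BC^*$ over $\BP^1$, where $\BC^*$ acts
on $X$ via $\kappa$ and on $\BC^2$ with weight $-1$. A fixed point $u$ gives
a section $\sigma_u$. An equivariant divisor class $\gamma$ extends to
$X_\kappa$, and $\gamma\cdot\sigma_u=-\langle\gamma|_u,\kappa\rangle$. There
is a unique component $X_{\min}$ of the fixed locus of $\kappa$ with
positive normal weights. Let $\sigma_\kappa$ be the class of $\sigma_u$ for
$u\in X_{\min}$. The Seidel element $S_\kappa\in QH^*_T(X)$ is homogeneous,
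satisfies $wS_\kappa=S_{w\kappa}$ by construction, and has the following
properties.

(a) The effective section classes of $X_\kappa$ are the $\sigma_\kappa+d$
with $d$ effective. The coefficient of $q^d$ in $S_\kappa$ is a direct
image, under an evaluation map to a fiber, from a space of genus zero stable
maps to $X_\kappa$ of class $\sigma_\kappa+d$ (\cite{ir}, Lemma~3.6 and
Definition~3.9).

(b) The constant term of $S_\kappa$ restricts to zero at the fixed points
$u\notin X_{\min}$. At $u\in X_{\min}$ it restricts to
$\prod_\chi\chi^{\langle\chi,\kappa\rangle}$, the product over the tangent
weights (\cite{ir}, Theorem~3.14).

(c) The map $\kappa\mapsto S_\kappa\prod_jq_j^{\mu_j\cdot\sigma_\kappa}$ is
a homomorphism to the group of units of $QH^*_T(X)[q^{-1}]$ (\cite{ir},
Corollary~3.16 and Section~3.4).

\subsection{}
For $J\subset\{1,\ldots,n\}$ let $S_J$ be the Seidel element of the
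cocharacter which scales the vectors $v_i$, $i\in J$. Let $0<k=|J|<n$. This
cocharacter acts trivially on the fiber of $D_k$ over the span of the
$v_i^*$, $i\in J$. At a fixed point $u$ of this fiber the normal weights are
$a_i-a_j$ ($i\in J$, $j\notin J$), with pairing $1$, and $x_k|_u$, with
pairing $2$. So this fiber is $X_{\min}$, and
$\mu_j\cdot\sigma_\kappa=-2\min(j,k)$. The last formula also holds for
$k=n$, and then $S_J=1$ because the center acts trivially. By
\ref{seidel}(c),
\begin{equation}
\label{product}
\prod_{i\in J}S_{\{i\}}=S_J\prod_{j<k}q_j^{2(k-j)}.
\end{equation}

For a symmetric polynomial $f$ in $k$ variables we put
\begin{equation}
\label{average}
\tau_k(f)=\sum_{|J|=k}\frac{f(a_J)\,S_J}
{\prod_{i\in J,\,j\notin J}(a_i-a_j)}.
\end{equation}
This is the result of applying to $f(a_1,\ldots,a_k)S_{\{1,\ldots,k\}}$ the
usual operator of integration over the Grassmannian, acting on the second
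factor of $R\otimes_{\BC[c]}\BC[a]$. Hence $\tau_k(f)\in R$. We abbreviate
$\tau_k=\tau_k(1)$ and $\tau'_k=\tau_k(e_1)$. Thus $\tau_n=1$ and
$\tau'_n=c_1$.

\begin{prop}
\label{tau}
There are constants $\beta_{kj}\in\BC$ such that for $1\leq k<n$
$$\tau_k=x_k^2,\qquad
\tau'_k=x_k^2(p_1+\ldots+p_k)-\sum_j\beta_{kj}q_jx_{j-1}x_{j+1}.$$
\end{prop}

\begin{proof}
By \ref{seidel}(b), both equalities hold modulo $(q)$ after restriction to
any fixed point, and so they hold modulo $(q)$. The elements $\tau_k$ and
$\tau'_k$ are homogeneous of degrees $2$ and $3$.

For an effective class $d\neq0$ let $\partial d$ be the set of
$j\in\{1,\ldots,n-1\}$ such that $d_j=0$ and $d_{j-1}+d_{j+1}>0$. Either
$d_1>0$, or $\partial d$ has an element to the left of the support of $d$.
The same holds at the right end. So (\ref{degree}) gives
\begin{equation}
\label{bound}
\deg q^d+|\partial d|\geq|d|+2.
\end{equation}

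Let $j\in\partial d$, and consider a stable map to $X$ of class $d$. The
class $d'$ of any component has $d'_j=0$, hence $D_j\cdot d'\leq0$. Some
component has $D_j\cdot d'<0$ and therefore lies in $D_j$. A component of
nonpositive degree which meets $D_j$ lies in $D_j$. Since the curve is
connected, it lies in $D_j$ entirely. The same argument applies to a stable
map to $X_\kappa$ of class $\sigma_\kappa+d$, where $\kappa$ corresponds to
$J=\{1,\ldots,k\}$. Indeed, its section component has class
$\sigma_\kappa+d'$ with $d'$ effective, and
$x_j\cdot\sigma_\kappa=-2\delta_{jk}\leq0$.

Thus the coefficient of $q^d$ in $S_J$, and also in the quantum product of
two cohomology classes, is a direct image from $D_{\partial d}$. Direct image
commutes with $W$ and with $\BC[a]$, so the same is true of $\tau_k(f)$.
Such a coefficient vanishes unless its degree is at least $|\partial d|$.

By (\ref{bound}), in total degree $2$ there are no quantum terms, either in
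$\tau_k$ or in a product of two divisor classes. In total degree $3$ only
the monomials $q^d=q_j$ can occur, and the coefficient of $q_j$ is a
multiple of $[D_{\partial d}]=x_{j-1}x_{j+1}$. This applies both to
$\tau'_k$ and to $x_k^2(p_1+\ldots+p_k)$.
\end{proof}

To find the constants we only need the curves with $|d|=1$.

\begin{lem}
\label{lines}
For $1\leq k<n$ we have, modulo $(q)^2$,
$$\rho_y(p_1+\ldots+p_k)\equiv a_1+\ldots+a_k+
q_k\frac{x_{k-1}x_{k+1}}{x_k^2}\Big|_y.$$
\end{lem}

\begin{proof}
Let $q^d=q_k$, and let $i:Z=D_{\partial d}\hookrightarrow X$. Forgetting the
quadric on $U_{k+1}/U_{k-1}$ defines a $\BP^2$-bundle $\pi:Z\to Z'$. A curve
of class $d$ lies in $Z$ and is contracted by all the projections except the
$k$-th one. Hence these curves are the lines in the fibers of $\pi$. The
normal bundle of such a line has a filtration with quotients $\CO(1)$, $\CO$
and $\CO(-1)$, so it is unobstructed. The space of stable maps of class $d$
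with two marked points is therefore smooth, and it maps birationally onto
$Z\times_{Z'}Z$. By the divisor equation,
$$\mu_k\gamma\equiv\mu_k\cup\gamma+q_k\,i_*\pi^*\pi_*i^*\gamma\pmod{(q)^2}.$$
Take the localized class $\gamma$ which restricts to $1$ at $y$ and to $0$
at the other fixed points. It is the constant term of the idempotent of
(\ref{split}) on which $\mu_k$ acts by $\rho_y(\mu_k)$. Hence
$\rho_y(\mu_k)\equiv(\mu_k\gamma)|_y$ modulo $(q)^2$. At $y$ the tangent
weights of the fiber of $\pi$ are $x_k$ and $x_k/2$, and the Euler class of
the normal bundle of $Z$ is $x_{k-1}x_{k+1}$. So
$i_*\pi^*\pi_*i^*\gamma$ restricts to $2x_{k-1}x_{k+1}/x_k^2$ at $y$. It
remains to divide by $2$.
\end{proof}

\subsection{}
\label{moments}
Since $\rho_y(p_j)\equiv a_j$ modulo $(q)$, the elements $\rho_y(p_j)$ and
$q_k$ are algebraically independent, and the $\rho_y(x_k)$ are units. From
now on we identify $A$ with a subring of $\Bbbk[[q]]$ by
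$p_j\mapsto\rho_y(p_j)$.

Let $P_{k,l}(\lambda)$ be the characteristic polynomial of the submatrix of
$L$ in the rows and columns $k+1,\ldots,l$, and let $P_l=P_{0,l}$. Thus
$P_{-1}=0$, $P_0=1$, and
\begin{equation}
\label{recurrence}
P_l=(\lambda-b_l)P_{l-1}+s_{l-1}^2P_{l-2}.
\end{equation}
We also consider the linear functional on polynomials in $\lambda$
$$\ell(f)=\sum_{i=1}^n
\frac{f(a_i)\,\rho_y(S_{\{i\}})}{\prod_{j\neq i}(a_i-a_j)}.$$
Its moments $\ell(\lambda^m)$ lie in $\rho_y(R)$, by the case $k=1$ of
(\ref{average}). Let $\Delta_k=\det(\ell(\lambda^{i+j}))_{0\leq i,j<k}$.

\begin{prop}
\label{jacobi}
For $0\leq k\leq n$ we have
\begin{equation}
\label{hankel}
\Delta_k=(-1)^{k(k-1)/2}\,x_k^2\prod_{0<j<k}q_j^{2(k-j)},
\end{equation}
and $P_k$ is the monic orthogonal polynomial of degree $k$ for $\ell$.
Moreover, $H_k=c_k$ in $\Bbbk[[q]]$ for $1\leq k\leq n$.
\end{prop}

\begin{proof}
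We omit $\rho_y$ from the notation. By the Cauchy--Binet formula, $\Delta_k$
is a sum over the subsets $J$ with $|J|=k$. The term of $J$ is the product
of the masses of $\ell$ at $a_i$, $i\in J$, and of the squared Vandermonde
determinant of $a_J$. Together with (\ref{product}) and $\tau_k=x_k^2$ this
gives (\ref{hankel}). In particular $\Delta_k\neq0$, so the monic orthogonal
polynomials $\tilde P_0,\ldots,\tilde P_n$ exist over $\Frac\Bbbk[[q]]$. By
Heine's formula (\cite{sz}, 2.2), $\Delta_k\tilde P_k$ is the same sum with
the additional factor $\prod_{i\in J}(\lambda-a_i)$. Hence
$$\tilde P_k=\lambda^k-(\tau'_k/\tau_k)\lambda^{k-1}+\ldots,\qquad
\tilde P_n=\prod_i(\lambda-a_i).$$
The three term recurrence for orthogonal polynomials reads
$$\tilde P_k=(\lambda-\tilde b_k)\tilde P_{k-1}
-\frac{\Delta_k\Delta_{k-2}}{\Delta_{k-1}^2}\tilde P_{k-2}
=(\lambda-\tilde b_k)\tilde P_{k-1}+s_{k-1}^2\tilde P_{k-2},$$
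where $\tilde b_1+\ldots+\tilde b_k=\tau'_k/\tau_k$. By
Proposition~\ref{tau}, $\tilde b_k\in a_k+(q)$. The recurrence shows that
$\prod(\lambda-a_k)\equiv\prod(\lambda-\tilde b_k)$ modulo $(q)^2$. The
$a_k$ are distinct, so $\tilde b_k\equiv a_k$ modulo $(q)^2$. Comparing
Proposition~\ref{tau} with Lemma~\ref{lines} we find
$\beta_{kj}=\delta_{kj}$. Thus $\tau'_k/\tau_k=p_1+\ldots+p_k-s_k$ for all
$k$, so that $\tilde b_k=b_k$ and $\tilde P_k=P_k$.
\end{proof}

\subsection{}
\label{expansion}
We need an expansion of $P_n$ in which the squares $s_k^2$ have cancelled.
Put $\Pi_l=P_l-s_lP_{l-1}$, so that $\Pi_0=1$ and $\Pi_n=P_n$. For
$i\leq j$ put
$$\langle i,j\rangle=s_is_{i+1}\cdots s_{j-1}
\sum_{m=i}^j(-1)^{j-m}(\lambda-p_m).$$
We have $P_{l-1}=\sum_{i=1}^ls_i\cdots s_{l-1}\Pi_{i-1}$, and
(\ref{recurrence}) gives
$\Pi_l=(\lambda-p_l)P_{l-1}-s_{l-1}\Pi_{l-1}$. By induction,
$\Pi_l=\sum_{i=1}^l\Pi_{i-1}\langle i,l\rangle$. Therefore
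\begin{equation}
\label{intervals}
\Pi_l=\sum\ \prod_{[i,j]}\langle i,j\rangle,
\end{equation}
where the sum is over the partitions of $\{1,\ldots,l\}$ into intervals
$[i,j]$. This is an identity in the independent variables $p,s$. Hence
$P_{k,l}$ is given by the same sum over the partitions of
$\{k+1,\ldots,l\}$, with $p_{k+1}$ replaced by $p_{k+1}+s_k$ and $p_l$
replaced by $p_l-s_l$. For example,
\begin{equation}
\label{two}
P_{k-1,k+1}=(\lambda-p_k-s_{k-1})(\lambda-p_{k+1}+s_{k+1})+h_k,
\end{equation}
where
$$h_k:=s_k(\tfrac12x_k+s_{k-1}+s_{k+1})=\tfrac12x_{k-1}x_{k+1}F_k/x_k.$$
We also read off from (\ref{intervals}) that
\begin{equation}
\label{H2}
H_2=e_2(p)+\tfrac12\sum_kx_ks_k+\sum_ks_ks_{k+1}.
\end{equation}

\begin{lem}
\label{solutions}
Let $u$ be a fixed point, given by $I_u$ and $w$. There is a
$\BC[q]$-algebra homomorphism $\psi_u:A\to\Frac\Bbbk[[q]]$ such that

(a) $\psi_u(H_k)=c_k$ and $\psi_u(p_j)\in p_j|_u+(q)\Bbbk[[q]]$;

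(b) $\psi_u(x_k)$ is $q_k$ times a unit of $\Bbbk[[q]]$ if $k\in I_u$, and
is a unit otherwise;

(c) $\psi_u(s_{l-1}s_l)\in(q)\Bbbk[[q]]$, and $\psi_u(\Pi_l)$ has
coefficients in $\Bbbk[[q]]$. Modulo $(q)$ it equals
$\prod_{j\leq l}(\lambda-a_{w(j)})$ if $l\notin I_u$, and
$(\lambda-p_l|_u)\prod_{j<l}(\lambda-a_{w(j)})$ if $l\in I_u$.
\end{lem}

\begin{proof}
For $k\in I_u$ we substitute $p_k=p_{k+1}+q_kr_k/2$, that is, $x_k=q_kr_k$.
Our $n$ unknowns are these $r_k$ and the $p_j$ with $j\notin I_u$. Let $C$
be the ring of polynomials in the unknowns and $q$, with the $r_k$ and the
$x_j$, $j\notin I_u$, inverted. Up to a unit of $C$, the element $s_j$
equals $q_j^{-1}$ if $j\in I_u$, and equals
$q_j\prod_{k\in I_u,\,|k-j|=1}q_k$ otherwise. So a nonempty product of
consecutive $s_j$ lies in $(q)C$, unless it is a single factor $s_k$ with
$k\in I_u$. For such $k$ we have
$\langle k,k+1\rangle=x_{k-1}x_{k+1}/(2r_k)\in C$.

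By (\ref{intervals}), all the $\Pi_l$ lie in $C[\lambda]$. Modulo $(q)$, the
polynomial $P_n$ is the product of the factors
$$(\lambda-p_{k+1})^2+\frac{x_{k-1}x_{k+1}}{2r_k}\qquad(k\in I_u)$$
and of the factors $\lambda-p_j$ for the remaining $j$. The equation
$P_n=\prod(\lambda-a_i)$ at $q=0$ thus has the solution
$$p_j=p_j|_u,\qquad
\frac{x_{k-1}x_{k+1}}{2r_k}=-\tfrac14(a_{w(k)}-a_{w(k+1)})^2$$
over $\Bbbk$. The coefficients of the above factors are local coordinates at
this point, and multiplication of pairwise coprime monic polynomials is
\'etale. So the solution lifts to $\Bbbk[[q]]$ by Hensel's lemma. The lift
defines $\psi_u$, and (a)--(c) follow from the formulas just obtained.
\end{proof}

\begin{prop}
\label{local}
The map $\rho_y$ is injective, its image lies in $A_1\cap\ldots\cap
A_{n-1}$, and it induces an isomorphism
$R[x_j^{-1}:j\neq k]\simeq A_k$ for every $k$. Moreover,
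$\rho_u=\psi_u\circ\rho_y$ for every $u$.
\end{prop}

\begin{proof}
Let $\CK=\Frac B$, and let $R'\subset R$ be the $B$-subalgebra generated by
the $p_j$. By Proposition~\ref{jacobi}, $\rho_y(R')=\BC[p,q,H]$. The image
of $R'\otimes_B\CK$ is a finite-dimensional domain over $\CK$, so it is the
field $\BC(p,q)$. The maps $\psi_u$ give $N$ distinct $\CK$-embeddings of
this field into $\Frac\Bbbk[[q]]$. Hence
$$N\leq[\BC(p,q):\CK]\leq\dim_\CK(R'\otimes_B\CK)
\leq\dim_\CK(R\otimes_B\CK)=N.$$
So $\rho_y$ identifies $R\otimes_B\CK$ with $\BC(p,q)$. As $R$ is free over
$B$, we may regard $R$ as a subring of $\BC(p,q)$.

Next we check that
\begin{equation}
\label{regular}
P_l\in A_k[\lambda]\quad\text{for }l\neq k.
\end{equation}
Among the $s_j$, only $s_k$ has a pole along $x_k=0$, and its order is $2$.
The elements $s_{k\pm1}$ are divisible by $x_k$. This settles the case
$l<k$. Together with (\ref{two}) it shows that $s_{k+1}^2P_k$ and
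$$P_{k+1}=P_{k-1,k+1}P_{k-1}+s_{k-1}^2(\lambda-b_{k+1})P_{k-2}$$
lie in $A_k[\lambda]$. The remaining cases follow from (\ref{recurrence}).

For $l=n$ we get $B\subset A_k$. Since $R$ is integral over $B$ and $A_k$ is
normal, $R\subset A_k$. Conversely, (\ref{H2}) shows that
$H_2-h_k\in C_k[x_k]$. Therefore
$A_k=C_k[x_k,H_2]\subset R[x_j^{-1}:j\neq k]$.

Finally, the restriction of $\psi_u$ to $R$ is one of the maps $\rho_{u'}$
by \ref{branches}. The values of the $p_j$ modulo $(q)$ show that $u'=u$.
\end{proof}

It remains to control the locus where several of the $x_k$ vanish. For this
we use the submatrices of $L$.

\begin{lem}
\label{blocks}
For $0\leq k<l\leq n$ we have $\Delta_k\Delta_lP_{k,l}\in R[\lambda]$.
\end{lem}

\begin{proof}
The moments of $\ell$ lie in $R$. So $\Delta_lP_l\in R[\lambda]$ by the
determinantal formula for orthogonal polynomials. This is the case $k=0$.
Let $M_l(\lambda)$ be the result of applying $\ell$, in the variable $t$, to
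$(P_l(\lambda)-P_l(t))/(\lambda-t)$. Then $\Delta_lM_l\in R[\lambda]$. We
have $M_0=0$ and $M_1=\Delta_1$, and the $M_l$ satisfy (\ref{recurrence})
for $l\geq2$. For $k\geq1$ the sequence $M_lP_{k-1}-P_lM_{k-1}$ vanishes at
$l=k-1$, and at $l=k$ it equals $\Delta_k/\Delta_{k-1}$, by induction on
$k$. Hence it equals $P_{k,l}\Delta_k/\Delta_{k-1}$ for all $l\geq k$. We
multiply this equality by $\Delta_{k-1}\Delta_l$.
\end{proof}

\begin{prop}
\label{codim}
A prime ideal $\fp\subset R$ of height one contains at most one of the
elements $x_1,\ldots,x_{n-1}$.
\end{prop}

\begin{proof}
Suppose that $I=\{k:x_k\in\fp\}$ has at least two elements. The ideal $\fp$
is minimal over some $x_k$, so it is homogeneous and $\fp+(q)\neq R$. Let
$\eta$ be a minimal prime over $\fp+(q)$. As $\dim R/\fp=2n-2$, the
dimension of $R/\eta$ is $n-1$ or $n$.

\smallskip
{\em Step 1: the dimension is $n-1$.} Otherwise $\eta\cap B=(q)$. The map
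$B_{(q)}\to\Bbbk[[q]]$ is faithfully flat. So by (\ref{split}) some $\rho_u$
induces a faithfully flat local map $R_\eta\to\Bbbk[[q]]$. For $k\in I$ the
element $\rho_u(x_k)$ is not a unit, so it is $q_k$ times a unit by
Lemma~\ref{solutions}(b). Hence $q_k\in x_kR_\eta$, and $q_k\in\fp$. Then
$\fp\cap B$ contains two of the $q_k$, which contradicts $\dim R/\fp=2n-2$.

It follows that $q_1,\ldots,q_{n-1}$ is a system of parameters of
$R_\eta/\fp R_\eta$. Therefore
\begin{equation}
\label{parameters}
\text{if }f_j\in R_\eta\text{ and }\sum f_jq_j\in\fp R_\eta,
\text{ then no }f_j\text{ is a unit of }R_\eta.
\end{equation}
In particular the $q_j$ are units of the local ring $\CO=R_\fp$. We denote
its maximal ideal by $\fm$. By Lemma~\ref{blocks} and (\ref{hankel}),
\begin{equation}
\label{integral}
P_{k,l}\in\CO[\lambda]\quad\text{whenever }k,l\notin I.
\end{equation}

\smallskip
{\em Step 2: $I$ consists of two or three consecutive integers.} Let
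$I'=\{k:x_k\in\eta\}\supset I$. The ring $R/(q)$ embeds into
$\prod_u\BC[a]$, so $\eta$ contains the kernel of the restriction to some
fixed point $u$. Then $\eta$ is the preimage of a prime ideal of height one
in $\BC[a]$. That ideal contains at most one of the linearly independent
forms $x_k|_u$, $k\notin I_u$. So $I'$ is obtained from $I_u$ by adding at
most one element. Decompose $I'$ into maximal runs of consecutive integers.
At most one run has length greater than $1$, and its length is at most $3$.

Suppose that $k\in I$ and $k\pm1\notin I$. Then $h_k\in\CO$ by (\ref{two})
and (\ref{integral}). Hence $F_k\in\fm$, that is,
\begin{equation}
\label{single}
1+2q_{k-1}x_{k-2}x_{k-1}^{-2}+2q_{k+1}x_{k+2}x_{k+1}^{-2}\in\fm.
\end{equation}
If $k\pm1\notin I'$, this expression is a unit of $R_\eta$, which is absurd.
So $I$ lies in the unique long run of $I'$. If $I=\{k,k+2\}$, then
$k-1\notin I'$. In that case the last term of (\ref{single}) lies in $\fm$,
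and the sum of the other two is a unit of $R_\eta$. This is absurd again.

\smallskip
{\em Step 3: both cases are impossible.} For the rest of the proof we shift
the indices so that $I=\{1,\ldots,m\}$, where $m=2$ or $3$. Thus $x_0$ and
$x_{m+1}$ now denote the neighbours of the run. They are units of $\CO$, and
are equal to $1$ at the ends of the original range. Put
$$\xi=\tfrac12+s_0/x_1,\qquad\zeta=\tfrac12+s_{m+1}/x_m.$$
These elements lie in $\frac12+(q)R[x_0^{-1},x_{m+1}^{-1}]$. Let
$\lambda_1=\lambda-p_1-s_0$ and
$\lambda_{m+1}=\lambda-p_{m+1}+s_{m+1}$, and let $\lambda_j=\lambda-p_j$ for
$1<j\leq m$. Put $\alpha_j=\lambda_{j+1}-\lambda_j$, so that
$\alpha_1=\xi x_1$ and $\alpha_m=\zeta x_m$. The characteristic polynomial
$P$ of the submatrix in the rows $1,\ldots,m+1$ lies in $\CO[\lambda]$ by
(\ref{integral}). We compute it by \ref{expansion}.

If $m=2$, then
$$P=\lambda_1\lambda_2\lambda_3+s_1\alpha_1\lambda_3+s_2\alpha_2\lambda_1
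+s_1s_2(\lambda_3-\alpha_1).$$
So $f=s_1\alpha_1+s_2\alpha_2+s_1s_2$ lies in $\CO$. But
$$x_1x_2f=\xi q_1x_0x_2^2+\zeta q_2x_3x_1^2+q_1q_2x_0x_3$$
is a unit of $\CO$, a contradiction.

If $m=3$, then $\alpha_2=x_2/2$. We put
$$z_1=\alpha_2s_1(\alpha_1+s_2),\qquad z_3=\alpha_2s_3(\alpha_3+s_2),$$
$$f=s_1\alpha_1+s_2\alpha_2+s_3\alpha_3+s_1s_2+s_2s_3,\qquad
g=s_1s_3(\alpha_1\alpha_3+s_2\alpha_1+s_2\alpha_3).$$
The eight terms of (\ref{intervals}) combine to
$$P=\lambda_1\lambda_2\lambda_3\lambda_4+f\lambda_1\lambda_4
+(z_1+s_1\alpha_1^2)\lambda_4-(z_3+s_3\alpha_3^2)\lambda_1+g.$$
Note that $s_j\alpha_j^2\in\fm$ for $j=1,2,3$. The coefficients of
$\lambda^2$ and $\lambda$ show that $f$ and $z_1-z_3$ lie in $\CO$. Also
$z_1+z_3=\alpha_2f-s_2\alpha_2^2\in\fm$. So $z_1,z_3\in\CO$, and the
constant term shows that $g\in\CO$. Substituting the definition of the $s_j$
we get
$$x_1g=q_1x_0(2\xi z_3+\zeta q_2q_3x_4),\qquad
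x_3g=q_3x_4(2\zeta z_1+\xi q_1q_2x_0).$$
Hence both expressions in parentheses lie in $\fm$. We multiply the first by
$\zeta$ and the second by $\xi$, add them, and use $z_1+z_3\in\fm$. After
division by $q_2$ this gives
$$\xi^2x_0\,q_1+\zeta^2x_4\,q_3\in\fm.$$
By Step~2, $I$ is a whole run of $I'$. So $x_0,x_4,\xi,\zeta$ are units of
$R_\eta$, and we have a contradiction with (\ref{parameters}).
\end{proof}

\subsection{}
A Cohen--Macaulay domain is the intersection of its localizations at the
primes of height one. By Propositions~\ref{codim} and~\ref{local}, each such
localization of $R$ contains one of the rings $A_k$. Hence
$A_1\cap\ldots\cap A_{n-1}\subset R$. The opposite inclusion is part of
Proposition~\ref{local}, and $c_k=H_k$ by Proposition~\ref{jacobi}.
Theorem~\ref{main} is proved. \qed

\section{Generators and the Poincar\'e pairing}
\label{gen}

We identify $R$ with $A_1\cap\ldots\cap A_{n-1}$. By
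Proposition~\ref{local}, the classical limit of $f\in R$ is the class whose
restriction to $u$ is the constant term of $\psi_u(f)$.

\subsection{Minors}
We define polynomials $E_l\in A[\lambda]$ by $E_{-1}=0$, $E_0=1$, and
$E_l=P_l-s_lE_{l-1}$ for $1\leq l\leq n$. Equivalently,
\begin{equation}
\label{E}
E_l=\Pi_l+s_{l-1}s_lE_{l-2}.
\end{equation}
For $1\leq k<n$ consider the matrix whose rows are the coefficient vectors
of $E_k,E_{k+2},E_{k+4},\ldots$, the indices being at most $n$. Let
$\Theta_k$ be the finite set of its maximal minors. They are analogous to
the quantum Schur determinants of~\cite{fgp}, with steps of length two in
place of one.

\begin{thm}
\label{generators}
The algebra $QH^*_G(X)$ is generated by the elements $p_j$, $q_j$, $H_j$,
and the elements $x_k\theta$, where $1\leq k<n$ and $\theta\in\Theta_k$.
\end{thm}

\begin{proof}
First we check that $x_k\theta\in A_i$ for every $i$. The polynomials $\Pi_i$
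and $E_l$, $l<i$, do not involve $s_i$, so they lie in $A_i[\lambda]$. The
product $s_{i-1}s_i$ has at most a simple pole along $x_i=0$. Hence
$x_iE_i\in A_i[\lambda]$ by (\ref{E}). Since $x_i$ divides $s_{i+1}$,
formula (\ref{regular}) gives $E_l\in A_i[\lambda]$ for $l>i$. So only the
row $E_i$ needs attention. If $i=k$, we multiply it by $x_k$. If $i>k$ and
this row occurs, we subtract from it $s_{i-1}s_i$ times the previous row,
which replaces it by $\Pi_i$. Thus $x_k\theta\in R$ by Theorem~\ref{main}.

All our elements are homogeneous. So it suffices to prove that their
classical limits generate $H^*_G(X)$. We use the orbit stratification, as
in~\cite{bdp}.

Fix $\Sigma$. It divides $\{1,\ldots,n\}$ into blocks, and the reductive
part of the stabilizer of a point of $O_\Sigma$ is the product of the
orthogonal similitude groups of the blocks. Choose $o\in O_\Sigma$ with the
standard flag and antidiagonal quadrics. Its stabilizer has a maximal torus
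$T_o\subset T$. On the Lie algebra $\ft_o$, the $a_j$ in the $b$-th block
take the values $\pi_b\pm t_{bi}$, together with $\pi_b$ if the block is
odd. Here the $\pi_b,t_{bi}$ are coordinates on $\ft_o$. The ring
$H^*_G(O_\Sigma)$ consists of the polynomials in the $\pi_b$ and $t_{bi}^2$
which are symmetric in the $t_{bi}^2$ for each $b$. The class $p_j$
restricts to $\pi_b$ for $j$ in the $b$-th block. In particular the Euler
class $x_\Sigma=\prod_{k\in\Sigma}x_k$ of the normal bundle of $O_\Sigma$ is
not a zero divisor.

Order the orbits by increasing $|\Sigma|$. The Gysin sequences are short
exact. So a class which vanishes on the orbits preceding $O_\Sigma$
restricts to an element of $x_\Sigma H^*_G(O_\Sigma)$. By induction, it is
enough to obtain every such element from a polynomial in our generators
which vanishes on the preceding orbits.

Let $u$ be a $T$-fixed point in the closure of $To$. Then
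$I_u\cap\Sigma=\emptyset$. The torus $T_o$ acts trivially on this closure,
so the restriction of a class to $o$ is its restriction to $u$, evaluated on
$\ft_o$. By (\ref{E}) and Lemma~\ref{solutions}(c), the polynomial
$\psi_u(E_l)$ is regular at $q=0$. Its constant term $E_l^u$ is the
polynomial listed there, and has coefficients in $\BC[a]$. Hence $x_k\theta$
restricts on $O_\Sigma$ to $x_k\theta^o$, where $\theta^o\in\BC[\ft_o]$ is
the corresponding minor for the $E_l^u$. This vanishes for $k\notin\Sigma$.
For $k\in\Sigma$ both $x_k\theta^o$ and $x_k\neq0$ are invariant under the
Weyl group of the stabilizer, so $\theta^o\in H^*_G(O_\Sigma)$.

It follows that $\prod_{k\in\Sigma}x_k\theta_k$, where
$\theta_k\in\Theta_k$, vanishes on the preceding orbits and restricts to
$x_\Sigma\prod\theta_k^o$ on $O_\Sigma$. It remains to see that the products
$\prod\theta_k^o$ span $H^*_G(O_\Sigma)$ over $\BC[p,c]$. By the graded
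Nakayama lemma we may set all $\pi_b=0$.

Then $E_l^u$ is even or odd in $\lambda$, according to the parity of $l$.
For $k\in\Sigma$ the polynomial $E_k^u$ divides $E_l^u$ for all $l\geq k$.
Up to a power of $\lambda$, it is the product of the $\lambda^2-t_{bi}^2$
over the blocks inside $\{1,\ldots,k\}$. Row operations therefore turn our
matrix into the coefficient matrix of the polynomials $\lambda^{2j}E_k^u$,
$0\leq j\leq(n-k)/2$. By the Jacobi--Trudi formula its maximal minors
include, up to sign, all Schur polynomials with at most $(n-k)/2$ columns in
these $t_{bi}^2$. There are at most $(n-k)/2$ other variables $t_{bi}^2$,
and the $c_{2j}$ restrict, up to sign, to the elementary symmetric
polynomials in all the $t_{bi}^2$. So, by the Schubert basis theorem for a
Grassmannian, the $\BC[c]$-span of the minors is the ring $\Lambda_k$ of
polynomials symmetric separately in these two groups of variables.

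The $\BC[c]$-span of the products $\prod\theta_k^o$ is thus the
$\BC[c]$-algebra generated by the $\Lambda_k$, $k\in\Sigma$. Dividing monic
polynomials, we see that it contains the coefficients of
$\prod_i(\lambda^2-t_{bi}^2)$ for every $b$. These coefficients generate
$H^*_G(O_\Sigma)/(\pi)$.
\end{proof}

\subsection{The pairing}
Equivariant integration extends to a $B$-linear map $\int_X:R\to B$, and the
Poincar\'e pairing is $(f,g)\mapsto\int_Xfg$. The next formula is an
analogue of the Vafa--Intriligator formula of~\cite{st}. In it the $H_k$ are
regarded as functions of $p$ with $q$ fixed.

\begin{thm}
\label{residue}
For general $(c,q)$ the system $H_1=c_1,\ldots,H_n=c_n$ has exactly $N$
solutions $p\in\BC^n$ with $x_1\cdots x_{n-1}\neq0$. For every
$f\in QH^*_G(X)$,
$$\int_Xf=\sum_{H(p,q)=c}
\frac{f(p,q)}{x_1\cdots x_{n-1}\det(\partial H_k/\partial p_j)}.$$
\end{thm}

\begin{proof}
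The map $\Spec R\to\Spec B$ is finite of degree $N$, and $\Spec A$ is a
dense open subset of $\Spec R$. This gives the first claim.

By Poincar\'e duality, $\int_X$ freely generates the $R$-module
$\Hom_B(R,B)$. So there is an element $\mathsf e\in R$ such that
$\operatorname{Tr}_{R/B}(f)=\int_X\mathsf ef$ for all $f$. Then
$\int_Xf=\operatorname{Tr}(f/\mathsf e)$. We have to prove that $\mathsf e$
equals $\mathsf j:=x_1\cdots x_{n-1}\det(\partial H_k/\partial p_j)$.

Let $U\subset\Spec R$ be the union of the smooth loci of the $\Spec A_k$.
Its complement has codimension at least two, by Proposition~\ref{codim} and
normality. The element $\mathsf e$ generates the Dedekind different of
$R/B$. On the smooth variety $U$ this different is the Jacobian ideal
(\cite{ku}, \S10). So the divisor of $\mathsf e$ on $U$ is the divisor of
the form
$$dH_1\wedge\ldots\wedge dH_n\wedge dq=\mathsf j\,\Omega,\qquad
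\Omega=\frac{dp_1\wedge\ldots\wedge dp_n\wedge dq}{x_1\cdots x_{n-1}},$$
where $dq=dq_1\wedge\ldots\wedge dq_{n-1}$. On the hypersurface
$x_kx'_k=F_k$ the form $\Omega$ is a unit times the Poincar\'e residue.
Hence it has neither zeros nor poles on $U$. So $\mathsf e/\mathsf j$ is a
unit of the positively graded normal domain $R$, that is, a constant.

To find it we apply $\rho_y$ and set $q=0$. By the localization formula,
$\mathsf e$ becomes the product of the tangent weights at $y$, which is
$\prod_kx_k|_y\prod_{i<j}(a_i-a_j)$. The element $\mathsf j$ has the same
value, since $\det(\partial e_k(a)/\partial a_j)=\prod_{i<j}(a_i-a_j)$.
\end{proof}

\subsection{Complete conics}
Let $n=3$ and $c=0$. We use Chasles' notation $\mu=\mu_1$, $\nu=\mu_2$, so
that $x_1=2\mu-\nu$ and $x_2=2\nu-\mu$. By (\ref{intervals}), the relations
$H_3+2p_2H_2=0$ and $x_1x_2H_2=0$ in $QH^*(X)$ read
\begin{align*}
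2\mu^3-3\mu^2\nu+3\mu\nu^2-2\nu^3&=2q_1x_2-2q_2x_1,\\
x_1x_2(\mu^2-\mu\nu+\nu^2)&=2q_1x_2^2+2q_2x_1^2+4q_1q_2.
\end{align*}
Here $X$ is the blowup of $\BP^5$ along the Veronese surface, so its
cohomology is generated by $\mu$ and $\nu$. The left hand sides are coprime,
and $3\cdot4=12=N$. Hence these two relations give a presentation of
$QH^*(X)$.

\subsection{Concluding remarks}
Theorem~\ref{residue} evaluates the quantum deformations
$\int_X\mu_1^{m_1}\cdots\mu_{n-1}^{m_{n-1}}$ of all Schubert's
characteristic numbers of quadrics. We have not obtained a quantum Giambelli
formula, that is, the Laurent polynomial which represents a prescribed class
in $H^*_G(X)\subset R$. It is known here for the divisor classes, their
pairwise cup products, and the $c_k$. For a general element of $R$ we
determine its classical limit, but not its expansion in powers of $q$ with
cohomology coefficients.

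\end{document}
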